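\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A simple proof of a lower bound for the Ramsey numbers $R(3,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that
\[ R(3,k)\ge\bigg(\frac12+o(1)\bigg)\frac{k^2}{\log k}. \]
This bound is due to Hefty, Horn, King and Pfender, and it contains the earlier bound, with constant $1/3$, of Campos, Jenssen, Michelen and Sahasrabudhe. We use the two-bite construction of the former authors, but replace the core of its analysis with two elementary lemmas. The only result we quote is Chernoff's inequality.
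\end{abstract}

\maketitle

\section{Introduction}

The Ramsey number $R(\ell,k)$ is the least $n$ for which every graph on $n$ vertices has a clique of size $\ell$ or an independent set of size $k$. To bound $R(3,k)$ from below, one must therefore find a large triangle-free graph with no independent set of size $k$.

In 2025, Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} found such graphs by running a long random process from a blow-up of a random graph, and deduced that
\begin{equation}\label{eq:third}
R(3,k)\ge\bigg(\frac13+o(1)\bigg)\frac{k^2}{\log k}.
\end{equation}
Hefty, Horn, King and Pfender~\cite{HHKP} then replaced the process with a second blow-up, and raised the constant to $1/2$. Their construction takes a few lines to describe, but its analysis is still technical. In this paper we give a simple proof of their theorem, and hence of~\eqref{eq:third}.

\begin{theorem}\label{thm:main}
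As $k\to\infty$,
\[ R(3,k)\ge\bigg(\frac12+o(1)\bigg)\frac{k^2}{\log k}. \]
\end{theorem}

The difficulty lies in controlling the edges that are deleted to make the graph triangle-free, and we do this in two steps. First, by sampling about $(\log k)^2$ vertices from a $k$-set, we show that almost all of its pairs that are at risk of deletion lie in a few large neighbourhoods (Lemma~\ref{lem:closed}). Second, a counting argument shows that the remaining pairs at risk do not matter, even though they depend on the very edges we are trying to find (Lemma~\ref{lem:witness}). We need no martingales, and no scheme for revealing the edges in a special order.

\subsection{A short history}

Erd\H{o}s~\cite{Erdos} proved $R(3,k)=\Omega(k^2/(\log k)^2)$ in 1961, by deleting edges from a random graph. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved $R(3,k)=O(k^2/\log k)$ in 1980, and Shearer~\cite{Shearer} sharpened this to $(1+o(1))k^2/\log k$. Kim~\cite{Kim} matched the order of the upper bound in 1995, using a nibble. Bohman~\cite{Bohman} recovered Kim's bound from the triangle-free process, and Bohman and Keevash~\cite{BK} and Fiz Pontiveros, Griffiths and Morris~\cite{FGM} followed that process long enough to obtain the constant $1/4$. The constants $1/3$ and $1/2$ came next, and it is conjectured in~\cite{CJMS} that $1/2$ is the truth.

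\subsection{Relation to earlier proofs}

In~\cite{HHKP}, vertices are sorted into four classes according to their degree into a given $k$-set. The classes are handled by separate arguments (inclusion--exclusion, a union bound over dense subgraphs, and McDiarmid's inequality), after which the edges are revealed in stages. Harris, Hefty, Horn, King and Pfender~\cite{short} shorten this by using three classes and only one of the two blow-ups in the final estimate, which lowers the constant to $1/200$. Andrades, Campos and Morris~\cite{ACM} count independent sets in the same construction, and recover Kim's bound with an unspecified constant. Neither of these two papers yields~\eqref{eq:third}.

We borrow several ideas. The construction, the count of $k$-sets by the sizes of their projections, and the way that large neighbourhoods are charged against these sizes all come from~\cite{HHKP}. The idea of setting aside the pairs in large neighbourhoods, and summing over the possibilities for them, appears in~\cite{CJMS}. We assign labels as in~\cite{KSSW,short}, and delete edges as in~\cite{ACM}. The random marking in the proof of Lemma~\ref{lem:witness} is the device of~\cite[Section~5]{ACM}, where it is traced to~\cite{MSV}, and the count that follows it is a fingerprint argument in the spirit of Kleitman and Winston~\cite{KW}.

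Two things appear to be new. One is the sampling argument in Lemma~\ref{lem:closed}, which treats all but the largest degrees at once. The other is the form of Lemma~\ref{lem:witness}, which applies to both blow-ups together and loses no constant factor in the exponent.

\section{Heuristic discussion of the proof}

This section is only motivation. Each of our $n\approx k^2/(2\log k)$ vertices receives two random labels. On each of the two sets of labels we place a random graph, of density $p$ slightly above $(\log k)/k$. Two vertices are joined if their first or their second labels are adjacent, unless the pair is \emph{closed}, meaning that their first or their second labels have a common neighbour.

Consider the $k$-sets that have $(1-x_1)k$ distinct first labels and $(1-x_2)k$ distinct second labels. We expect about $k^{(1-x_1-x_2)k}$ of them. The labels of such a set span about $\sum_i(1-x_i)^2k^2/2$ potential edges, but some of these are useless because they correspond to closed pairs.

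Suppose that the only closed pairs are those inside a few large neighbourhoods. Neighbourhoods in the $i$th graph contain only $o(k)$ labels, so they can cover only about $x_ik$ vertices of our set, and close about $x_i^2k^2/2$ pairs. This leaves
\[ \frac{k^2}{2}\sum_{i=1}^2\big((1-x_i)^2-x_i^2\big)=(1-x_1-x_2)k^2 \]
potential edges, all of which must be missing if the set is independent. Since $pk>\log k$, the probability of this beats the number of sets when $x_1+x_2<1$. When $x_1+x_2>1$ there are no such sets at all. On the boundary we have $x_i\ge1/2$ for some $i$. If $pn<k/2$, then one neighbourhood cannot cover $x_ik$ vertices, so we have overestimated the number of closed pairs and we win here too. The conditions $pk>\log k$ and $pn<k/2$ together give the constant $1/2$.

\section{The triangle-free graph}\label{sec:graph}

\subsection{Selection of parameters}

Fix $0<\eps<1/2$ and let $k$ be large. Logarithms are natural, and all asymptotic notation refers to $k\to\infty$, with bounds that depend only on $k$ and $\eps$. Set
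\[ n=\bigg\lfloor\Big(\frac12-\eps\Big)\frac{k^2}{\log k}\bigg\rfloor,\qquad p=\frac{(1+\eps)\log k}{k},\qquad t=\big\lceil(\log k)^2\big\rceil,\qquad m=\bigg\lceil\frac{k^2}{t^4}\bigg\rceil, \]
and $c=(1-\eps)/2$. These choices give
\begin{equation}\label{eq:params}
pn\le(c-\eps^2)k,\qquad \frac nm=\Theta\big((\log k)^7\big),\qquad pm=\Theta\bigg(\frac{k}{(\log k)^7}\bigg),\qquad mt^2p^2=o(1).
\end{equation}

\subsection{Definition of the graph and main technical result}

Let $V_1$ and $V_2$ be disjoint sets of $m$ \emph{labels}. For $i\in\{1,2\}$, let $H_i\sim G(m,p)$ be a random graph on $V_i$, and let $\pi_i\colon[n]\to V_i$ be a uniformly random function, with all four choices independent. We identify graphs with their edge sets, and write $H=H_1\cup H_2$. For $y\in V_i$, let $N(y)$ be the neighbourhood of $y$ in $H_i$, and put
\[ S(y)=\big\{v\in[n]:\pi_i(v)\in N(y)\big\}. \]
A pair $uv$ of distinct vertices of $[n]$ is \emph{$i$-closed} if $u,v\in S(y)$ for some $y\in V_i$, and \emph{closed} if it is $1$-closed or $2$-closed. Our graph has vertex set $[n]$ and edge set
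\[ G=\big\{uv:\ uv\text{ is not closed, and }\pi_i(u)\pi_i(v)\in H_i\text{ for some }i\in\{1,2\}\big\}. \]

\begin{observation}\label{obs:free}
The graph $G$ is triangle-free.
\end{observation}

\begin{proof}
Two of the edges of a triangle, say $uv$ and $uw$, would come from the same graph $H_i$. But then $v,w\in S(\pi_i(u))$, so $vw$ is closed and is not an edge.
\end{proof}

Theorem~\ref{thm:main} will follow at once from the next statement.

\begin{theorem}\label{thm:alpha}
With probability $1-o(1)$, the graph $G$ has no independent set of size $k$.
\end{theorem}

\section{Degrees and codegrees}

Here we collect the typical properties that we need. Let $\cA$ be the event that the following hold for both $i\in\{1,2\}$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Every $y\in V_i$ has $|\pi_i^{-1}(y)|\le(1+1/\log k)n/m$ and $|N(y)|\le(1+1/\log k)pm$.
\item\label{A2} For every $T\subset V_i$ with $|T|\le t$, at most $|T|\log k$ labels outside $T$ have two or more neighbours in $T$.
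\end{enumerate}

\begin{lemma}\label{lem:A}
The event $\cA$ holds with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Chernoff's inequality (see~\cite[Chapter~2]{JLR}) states that if $0<\delta\le1$, then a binomial random variable with mean at most $\mu$ exceeds $(1+\delta)\mu$ with probability at most $e^{-\delta^2\mu/3}$. By~\eqref{eq:params}, each of the $4m$ inequalities in~\ref{A1} therefore fails with probability $\exp(-\Omega((\log k)^5))=o(1/m)$.

For~\ref{A2}, fix a set $T$ of size $s$, where $1\le s\le t$. The labels outside $T$ have two or more neighbours in $T$ independently, each with probability at most $t^2p^2$. Since $mt^2p^2\le e^{-3}$, the probability that at least $s\log k$ of them do so is at most $(mt^2p^2)^{s\log k}\le k^{-3s}$. There are at most $2m^s\le2k^{2s}$ choices for $T$, and $\sum_{s\ge1}2k^{-s}=o(1)$.
\end{proof}

On $\cA$, any two distinct labels $y,y'\in V_i$ have at most $2\log k\le t$ common neighbours, by~\ref{A2} with $T=\{y,y'\}$. Together with~\ref{A1} and~\eqref{eq:params}, this shows that
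\begin{equation}\label{eq:cons}
|\pi_i^{-1}(y)|\le t^4,\qquad |S(y)|\le ck\qquad\text{and}\qquad|S(y)\cap S(y')|\le t^5.
\end{equation}

\section{Closed pairs in a \texorpdfstring{$k$}{k}-set}

We now show, deterministically, that on $\cA$ the closed pairs in every $k$-set $I\subset[n]$ have a simple approximate description. An \emph{$i$-template} for $I$ is a family of at most $t^2$ disjoint non-empty subsets of $I$, each of size at most $ck$, whose union $W$ satisfies $|\pi_i(W)|\le k/\log k$. A template \emph{covers} a pair if one of its members contains that pair.

\begin{lemma}\label{lem:closed}
Suppose that $\cA$ holds. For every $k$-set $I\subset[n]$ and $i\in\{1,2\}$, there is an $i$-template for $I$ that covers all but at most $3k^2/\log k$ of the $i$-closed pairs in $I$.
\end{lemma}

\begin{proof}
Choose labels $y_1,\dots,y_r\in V_i$ one at a time, for as long as possible, so that each set
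\[ X_j=\big(I\cap S(y_j)\big)\setminus(X_1\cup\dots\cup X_{j-1}) \]
has at least $k/t^2$ elements. Then $r\le t^2$, each $|X_j|\le ck$, and $|\pi_i(\bigcup_jX_j)|\le2t^2pm\le k/\log k$. So $\{X_1,\dots,X_r\}$ is an $i$-template.

By~\eqref{eq:cons}, at most $t^7$ vertices of $I\cap S(y_j)$ lie outside $X_j$. Hence the sets $I\cap S(y_j)$ contain at most $t^9k$ uncovered pairs in total. Also, at most $t^4k$ pairs $uv$ in $I$ have $\pi_i(u)=\pi_i(v)$. For each label $y\in V_i\setminus\{y_1,\dots,y_r\}$, let $b(y)$ be the number of pairs $uv$ in $I\cap S(y)$ with $\pi_i(u)\ne\pi_i(v)$. It remains to bound the sum of $b(y)$ over these labels.

Sample $v_1,\dots,v_t\in I$ independently and uniformly, and let $T=\{\pi_i(v_1),\dots,\pi_i(v_t)\}$. Fix a label $y$ as above. Since the selection stopped, and by~\eqref{eq:cons}, we have
\[ \big|I\cap\big(S(y)\cup\pi_i^{-1}(y)\big)\big|\le k/t^2+t^7+t^4\le2k/t^2. \]
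For $j<j'$, consider the event that $v_jv_{j'}$ is one of the pairs counted by $b(y)$, while the other $t-2$ samples avoid $S(y)\cup\pi_i^{-1}(y)$. This event has probability at least
\[ \frac{2b(y)}{k^2}\bigg(1-\frac2t\bigg)\ge\frac{b(y)}{k^2}. \]
These $\binom t2$ events are disjoint, and each of them implies that $y$ lies outside $T$ and has two neighbours in $T$. By~\ref{A2}, this can happen for at most $t\log k$ labels $y$ at once. Taking expectations gives
\[ \binom t2\sum_y\frac{b(y)}{k^2}\le t\log k. \]
Thus $\sum_yb(y)\le(2+o(1))k^2/\log k$, and the lemma follows.
\end{proof}

\section{The probability that a \texorpdfstring{$k$}{k}-set is independent}

In this section $\pi_1$ and $\pi_2$ are fixed, and $\PP_H$ denotes probability over the choice of $H$. For $x_1,x_2\in[0,1]$, define
\[ f(x_1,x_2)=\max\bigg\{0,\ 1-x_1-x_2+\frac12\sum_{i=1}^2x_i\max\{x_i-c,0\}\bigg\}. \]
Our aim is the following bound.

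\begin{theorem}\label{thm:prob}
If $I\subset[n]$ is a $k$-set with $|\pi_i(I)|=(1-x_i)k$ for $i\in\{1,2\}$, then
\[ \PP_H\big(I\text{ is independent in }G\text{, and }\cA\text{ holds}\big)\le k^{-(1+\eps)f(x_1,x_2)k+o(k)}. \]
\end{theorem}

If $I$ is independent, then every edge that $H$ places inside $I$ is deleted, on account of at most two other edges of $H$. The next lemma shows that, when few pairs are at risk of deletion, this is hardly more likely than there being no edges to delete.

\begin{lemma}\label{lem:witness}
Let $H$ contain each element of a finite set $E$ independently with probability $p\le1/2$, and let $\Omega\subset E$. Suppose that each $e\in\Omega$ is assigned a family of \emph{witnesses}, each of which is a subset of $E\setminus\{e\}$ of size at most two. For $F\subset E$, let $Z(F)$ be the set of $e\in\Omega$ that have a witness contained in $F$. Then, for all $0<\theta\le1$ and $z\ge0$,
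\[ \PP\big(H\cap\Omega\subset Z(H)\text{ and }|Z(H)|\le z\big)\le\exp\Big(-p|\Omega|+2p\big(\theta|\Omega|+\theta^{-7}z\big)\Big). \]
\end{lemma}

\begin{proof}
Condition on $H_0=H\setminus\Omega$, and call $F\subset\Omega$ \emph{bad} if the event in question holds when $H=H_0\cup F$. We claim that every bad set has a partition $F=Y\cup U$ with
\begin{equation}\label{eq:split}
|Y|\le7|U|,\qquad U\subset Z(H_0\cup Y)\qquad\text{and}\qquad|Z(H_0\cup Y)|\le z.
\end{equation}
To see this, choose for each $e\in F$ a witness contained in $H_0\cup F$. Mark the elements of $F$ independently with probability $1/2$, and let $U$ be the set of marked elements whose chosen witness contains no marked element. Each $e\in F$ lies in $U$ with probability at least $1/8$, so some marking gives $|U|\ge|F|/8$. Then $Y=F\setminus U$ has the first two properties in~\eqref{eq:split}. It has the third because $Z(H_0\cup Y)\subset Z(H_0\cup F)$.

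Let $q=p/(1-p)\le2p$, so that $H\cap\Omega=F$ with probability $(1-p)^{|\Omega|}q^{|F|}$. Since $|Y|\le7|U|$, we have $q^{|F|}\le(\theta q)^{|Y|}(\theta^{-7}q)^{|U|}$. Therefore
\[ \sum_{F\text{ bad}}q^{|F|}\le\sum_{\substack{Y\subset\Omega\\|Z(H_0\cup Y)|\le z}}(\theta q)^{|Y|}\sum_{U\subset Z(H_0\cup Y)}(\theta^{-7}q)^{|U|}\le(1+\theta q)^{|\Omega|}(1+\theta^{-7}q)^z. \]
Multiplying by $(1-p)^{|\Omega|}$ and using $1+x\le e^x$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Fix a $1$-template $\cX_1$ and a $2$-template $\cX_2$ for $I$, and call a pair \emph{uncovered} if neither template covers it. There are at most $(t^2+1)^{2k}=k^{o(k)}$ choices for $(\cX_1,\cX_2)$, and the list of choices does not depend on $H$. By Lemma~\ref{lem:closed} and a union bound, it is enough to prove the stated bound for the event
\begin{equation}\label{eq:event}
I\text{ is independent, and at most }6k^2/\log k\text{ uncovered pairs in }I\text{ are closed.}
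\end{equation}

Let $W_i$ be the union of the members of $\cX_i$. Choose $J_i\subset I\setminus W_i$ by taking exactly one vertex with each label in $\pi_i(I\setminus W_i)$. Since $|\pi_i(W_i)|=o(k)$, we have
\[ |J_i|\ge(1-x_i-o(1))k\qquad\text{and so}\qquad|W_i|\le k-|J_i|\le(x_i+o(1))k. \]
The number of pairs covered by $\cX_i$ is thus at most
\[ \frac{|W_i|}{2}\min\{|W_i|,ck\}\le\big(x_i\min\{x_i,c\}+o(1)\big)\frac{k^2}{2}, \]
and none of these pairs lies in $J_i$. Now define a set of potential edges of $H$ by
\[ \Omega=\big\{\pi_i(u)\pi_i(v):\ i\in\{1,2\},\ uv\text{ is an uncovered pair in }J_i\big\}. \]
As $\pi_i$ is injective on $J_i$, each element of $\Omega$ comes from a unique choice of $i$ and $uv$. Pairs in $J_1$ can be covered only by $\cX_2$, and vice versa, so
\[ |\Omega|\ge\frac{k^2}{2}\sum_{i=1}^2\Big((1-x_i)^2-x_i\min\{x_i,c\}\Big)-o(k^2). \]
The $i$th term of the sum equals $1-2x_i+x_i\max\{x_i-c,0\}$. Since also $0\le|\Omega|\le k^2$, we obtain
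\begin{equation}\label{eq:Omega}
\big(f(x_1,x_2)-o(1)\big)k^2\le|\Omega|\le k^2.
\end{equation}

We apply Lemma~\ref{lem:witness} with $E=\binom{V_1}{2}\cup\binom{V_2}{2}$. If $e\in\Omega$ comes from the pair $uv$, then we take its witnesses to be the sets
\[ \big\{y\pi_j(u),\,y\pi_j(v)\big\},\qquad\text{where }j\in\{1,2\}\text{ and }y\in V_j\setminus\{\pi_j(u),\pi_j(v)\}. \]
None of these contains $e$, because $y$ is not an endpoint of $e$. By definition, $e\in Z(H)$ if and only if $uv$ is closed.

Suppose that~\eqref{eq:event} holds. If $e\in H\cap\Omega$ comes from $uv$, then $uv$ must be closed, since otherwise it would be an edge of $G$ inside $I$. Hence $H\cap\Omega\subset Z(H)$. Moreover, each pair gives rise to at most two elements of $\Omega$, so $|Z(H)|\le z$, where $z=12k^2/\log k$. Taking $\theta=(\log k)^{-1/8}$ in Lemma~\ref{lem:witness}, we find that~\eqref{eq:event} has probability at most $\exp(-p|\Omega|+26\theta pk^2)$. The theorem now follows from~\eqref{eq:Omega}, since $\theta=o(1)$ and $pk^2=(1+\eps)k\log k$.
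\end{proof}

\section{The independence number and the proof of Theorem~\ref{thm:main}}

It remains to average over the labels and sum over all $k$-sets.

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Fix a $k$-set $I$ and an integer $a=(1-x)k$ with $1\le a\le k$. Summing over the possibilities for $\pi_i(I)$, and using $k/m\le t^4/k$, we have
\[ \PP\big(|\pi_i(I)|=a\big)\le\binom ma\Big(\frac am\Big)^k\le e^k\Big(\frac km\Big)^{k-a}\le k^{-xk+o(k)}. \]
There are $\binom nk\le(en/k)^k\le k^k$ choices for $I$, and $k^2$ possibilities for the sizes of $\pi_1(I)$ and $\pi_2(I)$. Since $\pi_1$, $\pi_2$ and $H$ are independent, Theorem~\ref{thm:prob} gives
\[ \PP\big(\alpha(G)\ge k\text{ and }\cA\text{ holds}\big)\le\max_{x_1,x_2\in[0,1]}k^{g(x_1,x_2)k+o(k)}, \]
where $\alpha(G)$ is the independence number of $G$ and
\[ g(x_1,x_2)=1-x_1-x_2-(1+\eps)f(x_1,x_2). \]

We check that $g$ is negative on $[0,1]^2$. If $x_1+x_2>1$, this holds because $f\ge0$. If $x_1+x_2<1$, it holds because $f\ge1-x_1-x_2>0$. If $x_1+x_2=1$, then $x_i\ge1/2>c$ for some $i$, so $f>0$ and again $g<0$. As $g$ is continuous and does not depend on $k$, its maximum on $[0,1]^2$ is a negative constant. The probability above therefore tends to zero, and Lemma~\ref{lem:A} completes the proof.
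\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{obs:free} and Theorem~\ref{thm:alpha}, for all large $k$ there is a triangle-free graph on $n$ vertices with no independent set of size $k$. Hence
\[ R(3,k)\ge n+1>\Big(\frac12-\eps\Big)\frac{k^2}{\log k}. \]
Since $\eps>0$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\end{document}
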